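\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Reconstruction of Sets of Dyck Strings\\ from the Sum of Their Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When several polymers are read together by a mass spectrometer, the stored
strings must be recovered from the pooled compositions of their prefixes and
suffixes. Gabrys, Pattabiraman and Milenkovic constructed codes of asymptotic
rate $1/h$ for which every mixture of at most $h$ codestrings can be
recovered. We give a short constructive proof of their theorem. It rests on
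one observation: the pooled compositions of a mixture of Dyck strings
determine the sum of their lexicographic ranks. It is therefore enough to
choose the ranks from a $B_h$ set of integers, and no balancing procedure is
needed. The proof covers every sufficiently large length $N$, permits repeated
strings in the mixture, and lowers the length overhead from order $\sqrt N$ to
$O(\log N)$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ynthetic} polymers can store a binary string as a chain built
from two monomers of different masses~\cite{AACL}. A tandem mass spectrometer
reads the chain by cutting many copies of it and weighing the pieces. In the
usual model, the mass of a piece reveals its \emph{composition}, that is, how
many zeros and ones it contains, and nothing about their order.

Acharya et al.~\cite{ADMOP} studied the recovery of one string from the
compositions of all its substrings, and codes for that model were designed
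in~\cite{PGM}. Gabrys, Pattabiraman and Milenkovic~\cite{GPM} introduced the
model considered here, in which only prefixes and suffixes are observed and
several strings are read at once. Within it, Ye and Elishco~\cite{YE}
characterized the single strings that can be recovered up to reversal, and
Yang and Chen~\cite{YC} did so for mixtures of strings of equal weight.
Chen~\cite{Chen} gave error-correcting schemes, together with a method of rate
$1/(h+1)$ for encoding $h$ arbitrary strings jointly.

The main theorem of~\cite{GPM} provides, for each $h$, explicit codes of rate
approaching $1/h$ in which any set of at most $h$ codestrings is determined by
its pooled prefix and suffix compositions. To our knowledge, the original
proof is the only one available for general $h$. It converts the columns of a
parity-check matrix into Dyck strings while keeping their sums modulo two
recoverable. Each column is cut into blocks, the blocks are complemented
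adaptively, the choices are recorded in flag bits, and the result is padded at
both ends. Successive estimates on running digital sums establish the Dyck
property, and the decoder has to undo the complementations on the sum of the
strings.

Our proof keeps the two ingredients proposed in~\cite{GPM}, Dyck strings and
sets with distinct $h$-fold sums, and removes the conversion between them. We
list all Dyck strings in lexicographic order and show that the readout of a
mixture determines the sum of the positions of its members in the list
(Lemma~\ref{lem:rank}). The code consists of the strings whose positions lie
in a $B_h$ set of integers. This codebook differs from the balanced one
of~\cite{GPM}, but it has both properties asserted in their theorem, as well
as an explicit encoder and decoder. Computing a rank by counting continuations
is the enumerative method of Cover~\cite{Cover}; see Zaks~\cite{Zaks} for
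trees and Dyck strings. What is new is that the sum of the ranks can be read
from a mixture.

Section~\ref{sec:prelim} fixes notation and builds the $B_h$ set.
Section~\ref{sec:main} proves the rank lemma and the theorem. It closes with a
separate supplement on arbitrary binary $B_h$ codes, which the main proof does
not use. Section~\ref{sec:open} lists some remaining questions.

\section{Problem Statement and Preliminaries}\label{sec:prelim}

Logarithms are to base two, and the weight of a binary string is its number of
ones. We record the composition of a string as the pair (length, weight). For
$\bs=s_1\ldots s_N\in\{0,1\}^N$, the multiset $\cM(\bs)$ consists of the
compositions of the $N$ nonempty prefixes and the $N$ nonempty suffixes of
$\bs$. For instance,
\[
\cM(1100)=\{(1,1),(2,2),(3,2),(4,2),\ (1,0),(2,0),(3,1),(4,2)\}.
\]
For a multiset $S$ of strings, $\cM(S)$ is the union of the multisets
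$\cM(\bs)$, $\bs\in S$, with multiplicities added. Note that $\cM(S)$ reveals
the number of strings, because $|\cM(S)|=2N|S|$. Following~\cite{GPM}, we call
$C\subseteq\{0,1\}^N$ an \emph{$h$-multicomposition code}, or \emph{$h$-MC
code}, if distinct subsets $S\subseteq C$ of size at most $h$ have distinct
multisets $\cM(S)$. Its rate is $\frac1N\log|C|$.

A \emph{$B_h$ set} is a set of integers in which, for each $k\le h$, a
multiset of $k$ elements is determined by its sum. Dense $B_h$ sets go back to
Bose and Chowla~\cite{BC}. We use the folklore construction from power sums
(see~\cite[Sec.~2.2]{Gu}). For a prime $p>h$ and $x\in\{0,\ldots,p-1\}$, let
\begin{equation}\label{eq:a}
a(x)=\sum_{j=1}^{h}\,(x^j \bmod p)\,(hp)^{j-1},
\qquad\text{so that}\quad 0\le a(x)<(hp)^h .
\end{equation}

\begin{claim}\label{cl:bh}
For each $k\le h$, the integer $a(x_1)+\cdots+a(x_k)$ determines the multiset
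$\{x_1,\ldots,x_k\}$.
\end{claim}
\begin{IEEEproof}
The addition has no carries in base $hp$, so the $j$-th digit of the sum is
congruent to $x_1^j+\cdots+x_k^j$ modulo $p$. Since $k<p$, Newton's identities
convert these power sums into the coefficients of
$\prod_{\ell=1}^k(X-x_\ell)\in\mathbb{F}_p[X]$, whose roots are
$x_1,\ldots,x_k$.
\end{IEEEproof}

\section{A Constructive Lower Bound for $h$-MC Codes via Ranks}\label{sec:main}

Call a string \emph{admissible} if none of its prefixes has more zeros than
ones. Let $\cD_N$ be the set of admissible strings of length $N$ and weight
$m=\lceil N/2\rceil$. For even $N$ these are the Dyck strings. For odd $N$
they are the Dyck strings of length $N+1$ with the final zero deleted. In both
cases they are counted by a Catalan number:
\begin{equation}\label{eq:cat}
|\cD_N|=\frac1{m+1}\binom{2m}{m}\ge\frac{4^m}{2m(m+1)}\ge\frac{2^N}{(N+1)^2}.
\end{equation}
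In a member of $\cD_N$, the suffix of length $i$ has weight at most
\begin{equation}\label{eq:suffix}
m-\frac{N-i}{2}\le\frac{i+1}{2}.
\end{equation}

The \emph{rank} $\rho(\bs)$ of $\bs\in\cD_N$ is the number of members of
$\cD_N$ that precede $\bs$ lexicographically, with $0<1$. If $\bu$ is
admissible and has composition $(i,w)$, then whether $\bu\bv$ lies in $\cD_N$
depends only on $i$, $w$ and $\bv$. Let $d(i,w)$ be the number of strings
$\bv$ for which it does.

\begin{lemma}\label{lem:rank}
Let $S$ be a multiset of strings from $\cD_N$, and let $c(i,j)$ be the number
of compositions in $\cM(S)$ of length $i$ and weight at least $j$. Then
\begin{equation}\label{eq:rank}
\sum_{\bs\in S}\rho(\bs)=
\sum_{i=2}^{N}\ \sum_{i/2+1\le j\le i} d(i,j-1)\,\bigl(c(i,j)-c(i-1,j)\bigr).
\end{equation}
In particular, $\cM(S)$ determines the sum of the ranks.
\end{lemma}
\begin{IEEEproof}
Group the predecessors of $\bs$ by the first position $i$ at which they differ
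from $\bs$. At that position $\bs$ has a one, say its $j$-th one, and the
group consists of all members of $\cD_N$ that begin with
$s_1\ldots s_{i-1}0$. This prefix has composition $(i,j-1)$, so the group has
$d(i,j-1)$ members if $j\ge i/2+1$ and is empty otherwise.

It remains to count, for $j\ge i/2+1$, the strings of $S$ whose $j$-th one is
at position $i$. By~\eqref{eq:suffix}, no suffix contributes to $c(i,j)$ or to
$c(i-1,j)$. These two numbers therefore count the strings of $S$ that have at
least $j$ ones in their first $i$ and first $i-1$ positions, respectively.
Their difference is the required count.
\end{IEEEproof}

\begin{example}
The members of $\cD_6$ are $101010$, $101100$, $110010$, $110100$, $111000$,
with ranks $0,\ldots,4$. Here $d(2,1)=d(3,2)=2$ and $d(4,2)=1$, and the
right-hand side of~\eqref{eq:rank} reduces to $2c(2,2)+c(3,3)+c(4,3)$. Take as
codestrings those with ranks in the $B_2$ set $\{0,1,3\}$. If a mixture of two
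of them gives $c(2,2)=1$, $c(3,3)=0$ and $c(4,3)=2$, then the ranks add up to
$4=1+3$. The mixture is thus $\{101100,110100\}$.
\end{example}

We can now define the code. Fix $h\ge1$, and let $N$ be large enough that
$y=|\cD_N|^{1/h}/h$ is at least $2h$. By Bertrand's postulate there is a prime
$p$ with $y/2<p\le y$. Then $p>h$ and $(hp)^h\le|\cD_N|$, so each integer
$a(x)$ in~\eqref{eq:a} is the rank of a member of $\cD_N$. Set
\[
C(N,h)=\bigl\{\rho^{-1}(a(x)) : x=0,1,\ldots,p-1\bigr\}.
\]

\begin{theorem}\label{thm:main}
Every multiset $S$ of at most $h$ strings from $C(N,h)$ is uniquely determined
by $\cM(S)$. In particular, $C(N,h)$ is an $h$-MC code. Its rate satisfies
\begin{equation}\label{eq:rate}
\frac1N\log|C(N,h)|\ \ge\ \frac1h-\frac{2\log(N+1)+h\log(2h)}{hN}.
\end{equation}
Hence, for every $\epsilon>0$, the rate is at least $1/h-\epsilon$ for all
sufficiently large $N$.
\end{theorem}
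\begin{IEEEproof}
Let the strings of $S$ have ranks $a(x_1),\ldots,a(x_k)$. The size of $\cM(S)$
gives $k$, Lemma~\ref{lem:rank} gives $a(x_1)+\cdots+a(x_k)$, and
Claim~\ref{cl:bh} gives $\{x_1,\ldots,x_k\}$ and hence $S$. The case $k=1$ of
the claim shows that $a$ is injective. Thus
$|C(N,h)|=p>|\cD_N|^{1/h}/(2h)$, and~\eqref{eq:rate} follows
from~\eqref{eq:cat}.
\end{IEEEproof}

By~\eqref{eq:rate}, the overhead $N-h\log|C(N,h)|$ is $O(\log N)$ for fixed
$h$. For comparison, balancing as in~\cite{GPM} adds $\frac{17}{2}\sqrt n$
bits to a string of length $n$.

Neither the encoder nor the decoder needs to list $\cD_N$. Put $d(i,w)=0$ for
$w<i/2$. The other values follow from $d(i,w)=d(i+1,w)+d(i+1,w+1)$, where
$d(N,w)$ is $1$ for $w=m$ and $0$ otherwise. To encode $x$, start with
$r=a(x)$ and produce the bits from left to right as in~\cite{Cover}. If the
first $i-1$ bits have weight $w$, write $0$ when $r<d(i,w)$; otherwise write
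$1$ and subtract $d(i,w)$ from $r$. To decode, evaluate~\eqref{eq:rank}, apply
Newton's identities, and find the roots of a polynomial of degree at most $h$
over $\mathbb{F}_p$. Once $p$ has been chosen, root finding takes expected
time polynomial in $N$ by Berlekamp's randomized algorithm~\cite{Ber}, and all
other steps take deterministic polynomial time.

\subsection{Lower Bounds from Arbitrary Binary $B_h$ Codes}

The balancing procedure of~\cite{GPM} accepts as input any binary code whose
sums of at most $h$ strings are distinct modulo two. If one asks only for the
size of the resulting code, and not for a fast encoder, that reduction also has
a short replacement. It needs only that the sums be distinct over the reals.
We combine the cycle lemma~\cite{DM,Spitzer} with the observation
from~\cite{GPM} that prefix weights determine the real sum of the strings.
Cyclic shifts were used to balance error-correcting codes in~\cite{CKW}.

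\begin{theorem}\label{thm:shift}
Let $\cB\subseteq\{0,1\}^N$, and suppose that for each $k\le h$ distinct
$k$-subsets of $\cB$ have distinct real sums. Then there is an $h$-MC code of
length $N$ with at least $|\cB|/(N(N+1))$ codestrings.
\end{theorem}
\begin{IEEEproof}
Let $\bs$ have weight $w$. The numbers $s_i-w/N$ add up to zero. Shift $\bs$
cyclically so that it starts just after a position where their partial sum is
smallest. In the shifted string, the prefix of length $i$ has weight at least
$iw/N$ for every $i$. Consequently, the suffix of length $i$ has weight at
most $iw/N$.

There are $N+1$ possible weights and $N$ possible shifts, so at least
$|\cB|/(N(N+1))$ strings of $\cB$ share both. Let $C$ consist of their shifted
versions, and let $S\subseteq C$ have size $k\le h$. Among the $2k$ weights
that $\cM(S)$ lists for length $i$, the $k$ largest form the multiset of
prefix weights. Let $W_i$ be their sum, with $W_0=0$. Then $W_i-W_{i-1}$ is
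the $i$-th coordinate of $\sum_{\bs\in S}\bs$. Undoing the common shift gives
the sum of a $k$-subset of $\cB$, which identifies $S$.
\end{IEEEproof}

Poltyrev~\cite{Pol} showed by random coding that there are sets $\cB$ as in
Theorem~\ref{thm:shift}, of lengths tending to infinity, whose rates tend to
\[
\frac{\log\beta_h}{2h-1},\qquad\text{where }\ \beta_h=4^h\Big/\binom{2h}{h}.
\]
A proof also appears in~\cite[Sec.~2.3]{Gu}. By Theorem~\ref{thm:shift},
$h$-MC codes attain the same asymptotic rate. It exceeds $1/h$ for every
$h\ge3$, since $\beta_3^3=(16/5)^3>2^5$, $\beta_4^4=(128/35)^4>2^7$, and
$\beta_h\ge\beta_5>4$ for $h\ge5$. Unlike the codes of
Theorem~\ref{thm:main}, these are not explicit.

\section{Open Problems}\label{sec:open}

Three questions arise from the arguments above.
\begin{itemize}
\item Counting sums shows that ranks taken from a $B_h$ set cannot give an
asymptotic rate above $1/h$. Is there an explicit family of $h$-MC codes with
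a higher rate?
\item Both of our decoders discard part of the information in $\cM(S)$. Can
the remainder be used to close the gap to the upper bounds of~\cite{GPM}, for
instance the gap between $1/2$ and $2/3$ when $h=2$?
\item We have treated error-free readouts only. The balanced codes
of~\cite{GPM} can be extended to tolerate missing compositions. Can the rank
construction be extended in this way while keeping logarithmic overhead?
\end{itemize}

\end{document}
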